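\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\EE}{{\mathcal{E}}}
\newcommand{\GG}{{\mathcal{G}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\wild}{\operatorname{wd}}
\newcommand{\hm}{h_{\rm mod}}
\newcommand{\Proof}{{\sl Proof.}\quad}
\newcommand{\QED}{\hfill$\Box$\par\medskip}

\begin{document}

\title[The modular height and the conductor]
{The modular height of an abelian variety \\ and its conductor}
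\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Over a finitely generated field of positive transcendence degree over $\QQ$,
we bound Moriwaki's modular height linearly by the conductor. This analogue
of the Szpiro--Frey conjecture is proved for all abelian varieties whose
Hodge bundle has no flat part, and for all simple ones satisfying Faltings'
rigidity condition. We also prove the corresponding height forms of the
Shafarevich and Mordell conjectures for all non-isotrivial curves.
\end{abstract}
\maketitle

\section*{Introduction}
Once a height is known to have the finiteness property, the next problem is
to bound it. For abelian varieties over a number field, the conjecture of
Szpiro, Frey and Hindry \cite{Frey,Hindry} predicts a bound linear in the
logarithm of the conductor. It is open even for elliptic curves; see
\cite{GaoGu} for some recent consequences. Its model is the inequality of
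Arakelov, Faltings and Deligne \cite{Ar,Fal,DeFin} over a complex function
field.

Let $K$ be a finitely generated field of transcendence degree $d\geq1$ over
$\QQ$, with a generically smooth polarization
$\overline B=(B;\overline H_1,\ldots,\overline H_d)$ whose $\overline H_i$
are ample. Moriwaki \cite{MoMod} introduced the modular height $\hm$ of
abelian varieties over $\Kbar$ and proved its finiteness property. For
$K=\QQ(t)$, this height measures both the degrees and the coefficients of
the moduli. The geometric inequality bounds only the degrees. The aim of
this note is to bound the whole height.

Let $A$ be a $g$-dimensional abelian variety over a finite extension $L$ of
$K$. Its conductor $N(A/L)$ is the normalized height of the set of
\emph{horizontal} divisors where $A$ has bad reduction or $L/K$ is ramified.
The wild discriminant $\wild(L)$ vanishes for $L=K$ and is bounded when
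$[L:K]$ is bounded (\S\S~\ref{ss:cond}). For $L=K=\QQ(t)$, the conductor is
essentially the degree plus the logarithmic size of the primitive
square-free polynomial which vanishes at the singular fibers.

The \emph{flat part} $U_A$ is the largest subspace of
$H^0(A_{\Kbar},\Omega^1)$ stable under the Gauss--Manin connection of
$\Kbar/\QQ$. We call $A$ \emph{rigid} if every horizontal endomorphism of
$H^1_{\rm dR}(A_{\Kbar})$ preserves $H^0(A_{\Kbar},\Omega^1)$. This is the
condition under which Faltings \cite{Fal} proved the geometric Shafarevich
conjecture, imposed over $\Kbar$. Our results are as follows
(Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}).

\medskip
\begin{quotation}
\noindent(A) If $U_A=0$, then for every $\epsilon>0$,
\[
\hm(A)\leq\Bigl(\frac{g(g+1)}2+\epsilon\Bigr)
\bigl(N(A/L)+\wild(L)\bigr)+C(\overline B,g,\epsilon).
\]
If the Kodaira--Spencer map in some direction is bijective, $g(g+1)/2$ can
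be replaced by $g/2$.

\smallskip\noindent(B) If $A$ is geometrically simple and rigid and
$[L:K]\leq n$, then $\hm(A)\leq C(\overline B,g,n)\,(N(A/L)+1)$.

\smallskip\noindent(C) If $Z$ is a non-isotrivial curve of genus $g\geq2$
over $L$, then the heights of $Z$ and of all its $L$-rational points are at
most $C(\overline B,g)\,(N(Z/L)+\wild(L)+1)$.
\end{quotation}

\medskip\noindent
For non-isotrivial elliptic curves over $K$, (A) reads
$12\hm\leq(6+\epsilon)N+C$, with Szpiro's exponent. For a fixed curve and
variable $L$, (C) is the analogue of Vojta's inequality \cite{Vojta} with an
unspecified coefficient. Since the bad primes of positive characteristic are
not counted, some rigidity is necessary (Remark~\ref{rem:end}). Nothing is
proved here about the conjecture over number fields, and we have not made
the constants $C$ explicit.

The proof of (A) and (C) carries the lemma on the logarithmic derivative and
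the Wronskians of Nevanlinna theory (compare \cite{McQ}) over to Moriwaki's
heights, and combines them with the positivity of direct images
\cite{Fujita,EV}. Statement (B) has a difficulty with no geometric
counterpart. The flat part has geometric degree zero, but its arithmetic
degree is a combination of periods of CM type. We bound it with the averaged
Colmez formula \cite{AGHM,YZ} and an estimate for the monodromy group.

\renewcommand{\theTheorem}{\arabic{section}.\arabic{subsection}.\arabic{Theorem}}

\section{Preliminaries}
Constants denoted by $C$ or implied in $O(\cdot)$ may depend on
$\overline B$, on dimensions, on $\epsilon$ and on fixed auxiliary varieties
and bundles. They do not depend on $L$ unless we say so.

\subsection{Places and heights}\setcounter{Theorem}{0}
For a prime divisor $\Gamma$ of $B$, put
$h(\Gamma)=\adeg(\widehat c_1(\overline H_1)\cdots
\widehat c_1(\overline H_d)\mid\Gamma)\geq0$. We call $\Gamma$ horizontal if
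it is flat over $\ZZ$, and vertical otherwise. A small rescaling of the
metric leaves $\overline H_1$ ample. Hence
\begin{equation}\label{eq:deg}
\deg\Gamma_\QQ\leq C\,h(\Gamma)\qquad\text{for horizontal $\Gamma$.}
\end{equation}

Let $L/K$ be finite, and let $\pi:B_L\to B$ be the normalization of $B$ in
$L$. The measure space $M_L$ consists of the following absolute values. An
extension $w$ of $\exp(-\operatorname{ord}_\Gamma)$ has mass
$e_wf_wh(\Gamma)/[L:K]$. The embeddings $L\to\CC$ form a subset $M_L^\infty$
of full measure in $B_L(\CC)$, with the measure $\pi^*\mu/[L:K]$, where
$\mu=c_1(\overline H_1)\wedge\cdots\wedge c_1(\overline H_d)$. Integrals
over $M_L$ are compatible with extension of $L$, and the product formula
$\int\log|f|_w=0$ holds \cite{MoHt}. Put $h(f)=\int\log^+|f|_w$.

We write $O_w(1)$ for a uniformly bounded quantity which vanishes at all
non-archimedean $w$ not lying over a fixed finite set of divisors of $B$.
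Its integral is $O(1)$.

For an $L$-vector space $V$ with norms at all places, put
$\adeg V=-\int\log\Vert v\Vert_w$, where $0\neq v\in\det V$. A vector bundle
$\GG$ on a projective $\QQ$-variety $X$ is always given a model over $\ZZ$
and a smooth metric. These define norms on $x^*\GG$ for $x\in X(L)$, and for
line bundles $\adeg x^*\GG$ is the height $h_\GG(x)$ of \cite{MoHt}. We fix
an ample height $h_X\geq1$. If $f:X^0\to Y$ is a morphism on an open set of
$X$, then $h_Y\circ f\leq Ch_X$ on $X^0$. If $f$ is quasi-finite, then also
$h_X\leq Ch_Y\circ f$.

\subsection{The conductor and the wild discriminant}
\label{ss:cond}\setcounter{Theorem}{0}
For a finite set $S$ of horizontal places of $L$, let $N_L(S)$ be the total
mass of the horizontal places which lie in $S$ or are ramified over $K$. If
$S$ is the set of horizontal places of bad reduction of $A$, we write
$N(A/L)$, and similarly for curves.

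For $w$ over $\Gamma$, let $\mathfrak D_w$ be a generator of the different
over $K$, and let $\varpi_w,\varpi_\Gamma$ be uniformizers. The element
$\mathfrak d_w=\mathfrak D_w\varpi_w/\varpi_\Gamma$ is integral, and is a
unit when $w$ is tame. We define
\[
\wild(L)=\int_{w\ \rm vertical}\log|\mathfrak d_w|_w^{-1}.
\]
If $d(L)$ is the height of the discriminant divisor of $L/K$ divided by
$[L:K]$, then $N_L(\emptyset)+\wild(L)\leq2d(L)$.

\begin{Lemma}\label{lem:ext}
Let $[L':L]\leq n$. Then $\wild(L')\leq\wild(L)+C(n)$. If $L'/L$ is
unramified at the horizontal places outside $S$, and $S'$ is the set of
places over $S$, then $N_{L'}(S')=N_L(S)$.
\end{Lemma}

\Proof
The second assertion is clear. The ideals $(\mathfrak d_w)$ are
multiplicative in towers, and $L'/L$ is tame in residue characteristic
$p>n$. For a local extension of degree $m\leq n$, the trace of the valuation
ring contains $m$, so the different divides $m\varpi_w$. The remaining
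places therefore contribute $O_w(1)$.
\QED

\subsection{Derivations}\setcounter{Theorem}{0}
Fix a transcendence basis $t_1,\ldots,t_d$ of $K$. The derivations
$\partial_i=\partial/\partial t_i$ of $\Kbar$ commute, and their common
kernel is $\Qbar$. Put $\delta(w)=1$ for horizontal $w$, and
$\delta(w)=\log|\mathfrak d_w|_w^{-1}$ for vertical $w$.

\begin{Lemma}\label{lem:der}
For non-archimedean $w$ and $f\in L^\times$, we have
$\log|\partial_if/f|_w\leq\delta(w)+O_w(1)$. Outside a fixed finite set of
divisors, $\partial_i$ preserves the valuation ring of every unramified
horizontal place.
\end{Lemma}

\Proof
The $\partial_i$ are regular on a dense open set of $B$, which gives the
second assertion. There is $a\in K^\times$ such that $\partial=a\partial_i$
preserves $R=\OO_{B,\Gamma}$ and its maximal ideal. We can take
$a=\varpi_\Gamma$ for almost all horizontal $\Gamma$. We can take $a=1$ for
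almost all vertical $\Gamma$, since there a prime number is a uniformizer.
It suffices to show that $\mathfrak d_w\partial$ preserves the valuation
ring $R'$ of $w$ and its maximal ideal.

As $R'$ is regular, we can write
$R'=R[X_1,\ldots,X_m]_{\mathfrak m}/(F_1,\ldots,F_m)$, where the image $x_1$
of $X_1$ is $\varpi_w$. The Jacobian determinant generates the different.
The ideal contains an element $X_1^{e}G-\varpi_\Gamma$ with $e=e_w$. This
element is not in $\mathfrak m^2$, so we may take it as $F_1$. Applying
$\partial$ to $F_j(x)=0$ gives a linear system over $R'$ for
$\partial x_1/x_1,\partial x_2,\ldots,\partial x_m$. All coefficients of the
first equation, including its constant term, are divisible by $x_1^e$. After
this division the determinant is a unit times
$\mathfrak D_wx_1^{1-e}$, hence a unit times $\mathfrak d_w$. Cramer's rule
finishes the proof.
\QED

\subsection{Positivity}\setcounter{Theorem}{0}

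\begin{Lemma}\label{lem:pos}
Let $X^0$ be an open set of a projective $\QQ$-variety $X$, $\GG$ a vector
bundle and $M$ a $\QQ$-line bundle on $X$. Assume that, for every map from a
smooth projective complex curve $T$ to $X$ which meets $X^0$, every quotient
line bundle of $\GG|_T$ has degree at least $\deg M|_T$. Then, for
$x\in X^0(L)$ and every linear form $\xi\neq0$ on $x^*\GG$,
\[
\int\log\Vert\xi\Vert_w\geq h_M(x)-\epsilon h_X(x)-C.
\]
\end{Lemma}

\Proof
The left side is the height of $[\xi]\in\PP(\GG)$ for $\OO(1)$. Choose $H$
on $X$ with $\OO(1)+H$ ample, and a small rational $\eta>0$. Let
$Y\subseteq\PP(\GG)$ be a subvariety meeting the inverse image of $X^0$. The
class $\OO(1)-M$ has non-negative degree on covering families of curves in
$Y$, so it is pseudo-effective on $Y$ by \cite{BDPP}. Thus
$\OO(1)-M+\eta(\OO(1)+H)$ is big on $Y$, and its height is bounded below on
a dense open set of $Y$. By noetherian induction, that height is bounded
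below over $X^0$. Since $h_M$ and $h_H$ are $O(h_X)$, the lemma follows.
\QED

\subsection{The moduli of abelian varieties}
\label{ss:mod}\setcounter{Theorem}{0}
For an abelian variety $P$, put $\EE_P=H^0(P,\Omega^1)\subset
H_P=H^1_{\rm dR}(P)$. Suppose that $P$ is principally polarized. After a
finite extension, $\EE_P$ has canonical norms, given by the semi-abelian
models and by the Hodge metric. By the definition of the modular height,
$\adeg\EE_P=\hm(P)+O(1)$.

Let $X^0$ be the moduli space of principally polarized abelian varieties of
dimension $g$ with level $12$ structure, viewed as a $\QQ$-variety. It has a
smooth projective toroidal compactification $X$ whose boundary $D$ has simple
normal crossings. The de Rham bundle extends to a bundle $\HH$ with a
logarithmic connection, and the Hodge bundle extends to a subbundle $\EE$
with $\HH/\EE=\EE^\vee$ \cite{FC}.

Let $x\in X^0(L)$ represent $P$. The logarithms of the canonical norms and
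of the norms of $x^*\EE$ differ by $O_w(1)$ at non-archimedean places. At
archimedean places they differ by
$O(\log(2+\log^+\Vert s_D(x)\Vert^{-1}))$, where $s_D$ is the canonical
section of $\OO(D)$. By concavity of the logarithm, the two degrees of any
subquotient of $\EE_P$ differ by $O(1+\log h_X(x))$. Moreover
$h_X(x)\leq C\hm(P)+C$, by \cite[Proposition~4.1 and the proof of
Proposition~2.1]{MoMod}. In particular $\hm$ is bounded below.

The bundle $\EE$, and hence each of its tensor powers, is nef on curves
meeting $X^0$ \cite{Fujita}. So Lemma~\ref{lem:pos} applies to
$\EE^{\otimes s}$ with $M=0$. In particular,
\begin{equation}\label{eq:nef}
\adeg Q\geq-\epsilon\hm(P)-C\qquad\text{for every quotient $Q$ of $\EE_P$.}
\end{equation}

Finally, for any $A$, the variety $(A\times A^\vee)^4$ is principally
polarized by Zarhin's trick. It is isogenous to $A^8$ and has modular height
$8\hm(A)$ \cite[Propositions~3.3 and 3.5]{MoMod}.

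\renewcommand{\theTheorem}{\arabic{section}.\arabic{Theorem}}

\section{Heights of derivatives}
In this section $S$ is a finite set of horizontal places of $L$, and
$\nu=N_L(S)+\wild(L)$.

\begin{Lemma}\label{lem:lld}
For $f\in L^\times$ and a fixed multi-index $\alpha$,
\[
\int_{M_L^\infty}\log^+|\partial^\alpha f/f|\leq C\log(2+h(f)+\nu).
\]
\end{Lemma}

\Proof
First take $\partial^\alpha=\partial_i$. Let $\theta=c_1(\overline H_1)$.
There is a function $\rho\geq0$ on $B(\CC)$, the norm of a section of a line
bundle, such that $\log\rho$ is integrable and
$|\rho\partial_i|_\theta\leq1$. The form
$\Psi=\sqrt{-1}\,dz\wedge d\bar z/(|z|^2(1+\log^2|z|))$ has finite mass on
$\CC$. For non-constant $f$, each divisor $\{f=a\}$ has the same
$\pi^*\theta$-degree as the divisor of poles. By \eqref{eq:deg}, this degree
is at most $C[L:K]h(f)$. Fubini's theorem gives
\[
\int_{M_L^\infty}\frac{\rho^2|\partial_if/f|^2}{1+\log^2|f|}
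\leq\frac C{[L:K]}\int_{B_L(\CC)}f^*\Psi\wedge\pi^*\theta^{d-1}\leq Ch(f).
\]
We also have $\int_{M_L}\bigl|\log|f|\bigr|=2h(f)$, and the mass of
$M_L^\infty$ is independent of $L$. The estimate now follows from concavity
of the logarithm.

Next consider $\log^+|\partial_if/f|_w$ at non-archimedean places. By
Lemma~\ref{lem:der}, it is at most $\bigl|\log|f|_w\bigr|+O_w(1)$ at
unramified horizontal places, and at most $\delta(w)+O_w(1)$ at the others.
Hence $h(\partial_if)\leq C(h(f)+\nu+1)$. The general case follows by
induction, since a non-zero $\partial^\alpha f/f$ is a product of first
logarithmic derivatives of derivatives of $f$.
\QED

Let $X$ be a smooth projective $\QQ$-variety and $D$ a divisor with simple
normal crossings. Let $\HH$ be a bundle with an integrable connection
$\nabla$ having logarithmic poles along $D$, and $\EE$ a subbundle. For a
point $x\in(X\setminus D)(L)$, the $\partial_i$ define commuting operators
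$\nabla_i$ on $x^*\HH$ and tangent vectors $x_*\partial_i$.

\begin{Proposition}\label{prop:jet}
Fix $r\geq1$. Assume that $S$ contains all horizontal places at which $x$
reduces into $D$. Then there is a function $\varphi\geq0$ on $M_L$ with
\[
\int\varphi\leq\nu+C\log(2+h_X(x)+\nu)
\]
such that the following hold at every $w$.
\begin{enumerate}
\item In $x^*T_X(-\log D)$, we have
$\log\Vert x_*\partial_i\Vert_w\leq\varphi(w)+O_w(1)$.
\item The space $x^*\EE$ has a basis $(e_j)$, orthonormal up to a factor
$\exp O_w(1)$, with
$\log\Vert\nabla^\alpha e_j\Vert_w\leq|\alpha|\varphi(w)+O_w(1)$ for
$|\alpha|\leq r$.
\end{enumerate}
\end{Proposition}

\Proof
Cover $X$ by finitely many affine charts on which the bundles have
compatible frames and the components of $D$ have equations $z_k$. Choose
generators $y_j$ of the coordinate ring of each chart. Since $X$ is
projective, for each $w$ there is a chart containing $x$ with
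$\log^+|y_j(x)|_w=O_w(1)$ for all $j$. The frames on this chart are
orthonormal at $w$ up to $\exp O_w(1)$.

The forms $dy_j$ and $dz_k/z_k$ generate $\Omega^1(\log D)$ on the chart.
Consequently the coordinates of $\nabla^\alpha e_j$ are fixed polynomials in
the $y_j(x)$ and the quantities $\partial^\beta f/f$, where $f$ runs through
the non-zero values $y_j(x)$, $z_k(x)$. These polynomials have weight
$|\alpha|$ if $\partial^\beta f/f$ is given weight $|\beta|$. The
coordinates of $x_*\partial_i$ have the same form, with weight one.

At archimedean places, let $\varphi$ be the sum of all
$\log^+|\partial^\beta f/f|$ with $|\beta|\leq r$, over all charts
containing $x$. Put $\varphi=0$ at the unramified horizontal places outside
$S$, and $\varphi=\delta$ at the remaining places. Then (1) and (2) follow
from Lemma~\ref{lem:der}. Since $h(f)\leq Ch_X(x)$, the bound for
$\int\varphi$ follows from Lemma~\ref{lem:lld}.
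\QED

\section{The moving part of the Hodge bundle}
For an abelian variety $P$ of dimension $g$, define
\[
V_0=\EE_P,\qquad V_i=V_{i-1}+\sum_j\nabla_jV_{i-1},\qquad
m(P)=\sum_{i\geq1}i\dim(V_i/V_{i-1}).
\]
The chain increases strictly until it stops at some $V_\infty\subseteq H_P$.
Thus $m(P)\leq g(g+1)/2$. The number $m(P)$ is invariant under isogeny and
additive in products.

\begin{Proposition}\label{prop:moving}
Let $P$ be principally polarized over $L$, and put $\nu=N(P/L)+\wild(L)$.
Then
\[
\adeg(\EE_P/U_P)\leq(m(P)+\epsilon)\nu+\epsilon\hm(P)+C.
\]
If some linear combination of the Kodaira--Spencer maps
$\theta_i:\EE_P\to H_P/\EE_P$ is bijective, then $U_P=0$, and $m(P)$ can be
replaced by $g/2$.
\end{Proposition}

\Proof
By Lemma~\ref{lem:ext}, we may adjoin the $12$-torsion points to $L$. Then
$P$ gives a point $x\in X^0(L)$ as in \S\S~\ref{ss:mod}, and we may use the
norms of $x^*\EE$ and $x^*\HH$. All logarithmic errors are absorbed by the
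terms with $\epsilon$.

The polarization form is horizontal and $\EE_P$ is Lagrangian. Hence
$V_\infty=U_P^\perp$, and $V_\infty/V_0=(\EE_P/U_P)^\vee$. Let $s$ be its
dimension; we may assume $s>0$. Choose a basis of $V_\infty/V_0$ of the form
$\nabla^{\alpha_k}v_k$, with $v_k\in\EE_P$, such that the members with
$|\alpha_k|=i$ give a basis of $V_i/V_{i-1}$. Then $\sum|\alpha_k|=m(P)$.
Consider the non-zero map
\[
W(u_1,\ldots,u_s)=\nabla^{\alpha_1}u_1\wedge\cdots\wedge\nabla^{\alpha_s}u_s
\in\det(V_\infty/V_0)\qquad(u_k\in\EE_P).
\]

This map is $L$-multilinear. Indeed, if $|\alpha_k|=i$, then
$\nabla^{\alpha_k}(fu_k)-f\nabla^{\alpha_k}u_k$ lies in $V_{i-1}$, and the
product already has $\dim(V_{i-1}/V_0)$ other factors in $V_{i-1}$. So
$W=\xi\otimes\eta$, where $\xi\neq0$ is a linear form on
$\EE_P^{\otimes s}$ and $\eta$ generates $\det(V_\infty/V_0)$.

Evaluating $W$ on the bases of Proposition~\ref{prop:jet}, we obtain
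\[
\log\Vert\xi\Vert_w+\log\Vert\eta\Vert_w\leq m(P)\varphi(w)+O_w(1).
\]
Here $\int\log\Vert\eta\Vert_w=\adeg(\EE_P/U_P)$, and
$\int\log\Vert\xi\Vert_w\geq-\epsilon h_X(x)-C$ by Lemma~\ref{lem:pos}. This
proves the first assertion.

For the second, some coefficient of the polynomial $\det(\sum a_i\theta_i)$
is a non-zero element of $(\det\EE_P)^{\otimes-2}$. Its logarithmic norm is
at most $g\varphi(w)+O_w(1)$. Hence $2\adeg\EE_P\leq g\int\varphi+C$.
\QED

\section{Complex multiplication}
Let $F$ be a CM field. In this section, $P$ is an abelian variety over
$\Kbar$ of bounded dimension with potentially good reduction at all
non-archimedean places. It carries an action of an order of $F$ whose
discriminant has absolute value at most $\Delta$. The constants do not
depend on $F$ or $\Delta$.

Decompose $H_P=\bigoplus H_\tau$ and $\EE_P=\bigoplus\EE_\tau$ over the
embeddings $\tau:F\to\Qbar$. At non-archimedean places, $H_P$ has the norm
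given by the de Rham cohomology of the abelian scheme. We give the summands
the quotient norms. The projectors become integral after multiplication by
the discriminant, so using the subspace norms would change degrees by
$O(\log\Delta)$.

At an archimedean place, complex conjugation on Betti cohomology maps
$H_\tau$ to $H_{\bar\tau}$. We norm the line
$\det H_\tau\otimes(\det H_{\bar\tau})^{-1}$ by
$\Vert a\otimes\bar a^{-1}\Vert=1$, and denote its arithmetic degree by
$\kappa_\tau(P)$. This number is additive in products, and
$\kappa_{\bar\tau}=-\kappa_\tau$. Fix a CM type $\Phi_0$ of $F$.

\begin{Lemma}\label{lem:kappa}
Suppose that $P$ has a principal polarization whose Rosati involution
induces complex conjugation on $F$. Then, up to errors $O(\log\Delta)$,
\begin{gather*}
\kappa_\tau(P)=2(\adeg\EE_\tau-\adeg\EE_{\bar\tau}),\qquad
\hm(P)=\sum_\tau\adeg\EE_\tau,\\
\frac12\sum_{\sigma\in\Phi_0}|\kappa_\sigma(P)|\leq(1+\epsilon)\hm(P).
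\end{gather*}
\end{Lemma}

\Proof
The summands are orthogonal for the Hodge metric, conjugation is an
isometry, and $H_\tau$ is an extension of $\EE_{\bar\tau}^\vee$ by
$\EE_\tau$. This gives the equalities. The inequality follows from them and
from \eqref{eq:nef}, applied to each $\EE_\tau$.
\QED

The next lemma is a form of the principle, used by Gross, Deligne and Colmez
\cite{DeHodge,Colmez}, that the determinant over $F$ depends only on its
Hodge type.

\begin{Lemma}\label{lem:type}
If $P$ and $P'$ have the same numbers $\dim\EE_\tau$, then
$\kappa_\tau(P)=\kappa_\tau(P')+O(\log\Delta)$.
\end{Lemma}

\Proof
Fix an embedding $\Kbar\subset\CC$, and let $n=\dim_FH^1(P,\QQ)$.

\begin{Claim}
The de Rham realization of a morphism of Hodge structures
$H^1(P,\ZZ)^{\otimes n}\to H^1(P',\ZZ)^{\otimes n}$ is defined over $\Kbar$
and is integral at all non-archimedean places. At every archimedean place it
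comes from a rational Betti class.
\end{Claim}

Hodge classes on abelian varieties are absolutely Hodge and horizontal
\cite{DeHodge}. This gives everything except integrality at vertical places.

Consider first the same statement for abelian varieties over a number field,
at a place of good reduction over $p$. The $p$-adic and de Rham realizations
correspond under the comparison isomorphism \cite{Blasius}. The theory of
Breuil--Kisin modules attaches to each lattice in a crystalline
representation a lattice in its de Rham module. This construction is
functorial, commutes with tensor products, and sends $H^1$ of an abelian
scheme to its integral de Rham cohomology \cite[\S1.1]{Kisin}. Integrality
follows in this case.

In general, spread out $P$, $P'$ and the morphism near the generic point of
the vertical divisor in some $B_L$. If the morphism had a pole along that
divisor, it would fail to be integral on a horizontal curve through a general
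closed point of the divisor. This contradicts the previous case and proves
the claim.

\smallskip
The $F$-line $\bigwedge^n_FH^1(P,\QQ)$ is the image of an idempotent $e$ on
$H^1(P,\QQ)^{\otimes n}$, built from permutations and from $F^{\otimes n}$,
whose denominator is at most $\Delta^C$. Let $e'$ be its analogue for $P'$.
The two lines have the same Hodge type, so every $F$-linear isomorphism $u$
between them is a morphism of Hodge structures. By Minkowski's bound for
ideal classes, we can choose $u$ and a positive integer $M\leq\Delta^C$ such
that $Mue$ and $Mu^{-1}e'$ are integral.

By the claim, $u$ induces an isomorphism between the lines defining
$\kappa_\tau(P)$ and $\kappa_\tau(P')$. It is an isometry at the archimedean
places. At the other places its norm lies between $|M'|_w$ and
$|M'|_w^{-1}$, for a positive integer $M'\leq\Delta^C$. The lemma follows.
\QED

\begin{Proposition}\label{prop:cm}
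We have $\kappa_\tau(P)=O(\log\Delta)$.
\end{Proposition}

\Proof
For a CM type $\Phi$, choose $A_\Phi$ over $\Qbar$ of type $(\OO_F,\Phi)$,
and put $P_\Phi=(A_\Phi\times A_\Phi^\vee)^4$. Zarhin's trick, applied to an
$F$-compatible polarization, makes $P_\Phi$ satisfy the hypothesis of
Lemma~\ref{lem:kappa}. For $\sigma\in\Phi_0$, let $\varepsilon_\sigma(\Phi)$
be $1$ if $\sigma\in\Phi$ and $-1$ otherwise, and put
$s_\sigma(P)=\dim\EE_\sigma-\dim\EE_{\bar\sigma}$.

Apply Lemma~\ref{lem:type} to products of two varieties $P_\Phi$. It shows
that, up to $O(\log\Delta)$, the change of $\kappa_\tau(P_\Phi)$ when one
sign is reversed is independent of the other signs. Conjugating the action
of $F$ reverses all signs and also the sign of $\kappa_\tau$. Hence
$\kappa_\tau(P_\Phi)$ is a linear function of the signs, up to
$O(\log\Delta)$. Any $P^8$ has the same type as a product of varieties
$P_\Phi$. So there are real numbers $c(\tau,\sigma)$, depending only on $F$,
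such that
\begin{equation}\label{eq:lin}
\kappa_\tau(P)=\sum_{\sigma\in\Phi_0}c(\tau,\sigma)s_\sigma(P)+O(\log\Delta).
\end{equation}
Let $a(F)$ be the average of $\hm(A_\Phi)$ over all $\Phi$. By
Lemma~\ref{lem:kappa}, $\hm(P_\Phi)$ equals
$\frac12\sum_\sigma\varepsilon_\sigma(\Phi)\kappa_\sigma(P_\Phi)
+O(\log\Delta)$. Therefore
\[
a(F)=\frac12\sum_{\sigma\in\Phi_0}c(\sigma,\sigma)+O(\log\Delta).
\]

Choose a cyclic cubic field $k\not\subset F$ from a fixed finite list, and
let $F'=Fk$. Its discriminant is at most $C\Delta^3$. Let $\Phi'$ be a
uniformly random CM type of $F'$, and restrict the action on $P_{\Phi'}$ to
$\OO_F$. The numbers $s_\sigma=s_\sigma(P_{\Phi'})/8$ are independent, and
each is a sum of three independent signs. Thus $s_\sigma$ has mean $0$ and
$|s_\sigma|$ has mean $3/2$. Lemma~\ref{lem:kappa} with $\epsilon=1/4$ and
\eqref{eq:lin} give
\[
\frac54\hm(A_{\Phi'})\geq\frac12\sum_{\sigma,\rho\in\Phi_0}
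\operatorname{sign}(s_\sigma)\,c(\sigma,\rho)\,s_\rho-O(\log\Delta).
\]
Taking averages, we find
\begin{equation}\label{eq:gain}
\frac54a(F')\geq\frac32a(F)-O(\log\Delta).
\end{equation}

Let $\chi$ be the quadratic character of $F$ over its maximal real subfield
$F^+$. On abelian varieties over $\Qbar$, $\hm$ is $\int_{B(\CC)}\mu$ times
the stable Faltings height. By the averaged Colmez formula \cite{AGHM,YZ}
and the functional equation,
\[
a(F)=\frac12\Bigl(\int_{B(\CC)}\mu\Bigr)\frac{L'}{L}(1,\chi)+O(\log\Delta).
\]
The corresponding $L$-function for $F'$ is
$L(s,\chi)L(s,\chi\psi)L(s,\chi\bar\psi)$, where $\psi$ is a cubic character
of $F^+$. The character $\chi\psi$ is not real. The classical zero-free
region therefore has no exception for it \cite[Chapter~5]{IK}, and gives
$\operatorname{Re}(L'/L)(1,\chi\psi)=O(\log\Delta)$. Hence
$a(F')=a(F)+O(\log\Delta)$, and \eqref{eq:gain} yields
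$a(F)\leq C\log\Delta$.

Since $\hm$ is bounded below, every $\hm(A_\Phi)$ is $O(\log\Delta)$. By
Lemma~\ref{lem:kappa}, so is every $\kappa_\tau(P_\Phi)$, and hence every
$c(\tau,\sigma)$. We conclude by \eqref{eq:lin}.
\QED

\begin{Remark}
The bound for $a(F)$ amounts to the absence of an exceptional zero of
$L(s,\chi)$ in bounded degree. To our recollection, the non-existence of
Landau--Siegel zeros was announced by OpenAI in 2026. We do not rely on that
announcement, and we claim no novelty for this consequence. The present
section is used only for Theorem~\ref{thm:B}.
\end{Remark}

\section{The flat part of the Hodge bundle}

\begin{Proposition}\label{prop:flat}
Let $[L:K]\leq n$. Let $P$ be a rigid principally polarized abelian variety
over $L$ which is isogenous over $\Kbar$ to a power of a simple one. Then
$\adeg U_P\leq C(n)(N(P/L)+1)$.
\end{Proposition}

\Proof
We may assume that $U_P\neq0$ and that the $12$-torsion is rational over
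$L$. Then all endomorphisms of $P$ are defined over $L$. Write $N=N(P/L)$,
and let constants depend on $n$.

Fix $\Qbar\subset\CC$. Let $G\subset\operatorname{Sp}_{2g}(\ZZ)$ be the
monodromy group of $P$ over a dense open set of the corresponding component
of $B_L(\CC)$. It is torsion-free. The algebra $\QQ[G]$ which it spans is
semisimple by Deligne's theorem. By rigidity, its commutant is given by
$\operatorname{End}(P)\otimes\QQ$. Thus $\QQ[G]$ is simple, and its center
is the center $F$ of $\operatorname{End}(P)\otimes\QQ$.

The space $U_P$ is stable under the connection and, by rigidity, under all
horizontal endomorphisms. It is therefore a sum of isotypic components
$H_\tau$. For such $\tau$ we have $\EE_\tau=H_\tau$ and $\EE_{\bar\tau}=0$.
In particular $F$ is a CM field. The polarization is definite on $H_\tau$,
on which $\QQ[G]$ acts faithfully. Hence all elements of $G$ are semisimple.

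Moreover, $P$ has good reduction at all non-archimedean places. Otherwise
the torus in its Raynaud extension would be non-zero. The rational
cocharacter group of that torus is an $F$-vector space, so every embedding
of $F$ would occur in $\operatorname{Lie}P$. This contradicts
$\EE_{\bar\tau}=0$.

\begin{Claim}
The discriminant $\Delta$ of $F\cap\operatorname{End}(P)$ satisfies
$\log|\Delta|\leq C(N+1)$.
\end{Claim}

We use a quantitative form of the argument of \cite{DeFin}; compare
\cite{ET}. Let $Y$ be the inverse image, in our component of $B_L(\CC)$, of
a general complete intersection curve of fixed degree in $B(\CC)$. It is a
smooth connected projective curve, and $P$ extends to an abelian scheme over
it. By the Lefschetz theorem its monodromy group is $G$. By \eqref{eq:deg}
and the Hurwitz formula, its genus is at most $C(N+1)$. By the geometric
Arakelov inequality \cite{Fal,DeFin}, the Hodge bundle on $Y$ has degree at
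most $C(N+1)$. So the image $Y'$ of $Y$ in the quotient
$G\backslash\mathfrak H_g$ of the Siegel space is a curve of area at most
$C(N+1)$.

An element $\gamma\neq1$ of $G$ is a semisimple integral matrix of infinite
order. By the theorems of Kronecker and Northcott, its spectral radius is
bounded away from $1$ in terms of $g$. Hence the injectivity radius of
$G\backslash\mathfrak H_g$ is at least some $r_0(g)>0$. By Lelong's
inequality, a ball of radius $r_0$ centered on $Y'$ contains a definite
amount of the area of $Y'$. As $Y'$ is connected, its diameter $R$ is at
most $C(N+1)$.

The image in $\mathfrak H_g$ of the universal cover of $Y$ is connected and
$G$-stable. It lies within distance $R$ of the orbit of any of its points
$o$. Therefore $G$ is generated by elements moving $o$ by at most $2R+1$.
Their operator norms for the Hodge metric at $o$ are at most $e^{C(N+1)}$.

Words of length at most $4g^2$ in these generators contain a basis $(b_i)$
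of $\QQ[G]$. An element $z=\sum z_ib_i$ is central if and only if
$\operatorname{tr}((zb_j-b_jz)b_k)=0$ for all $j,k$. This linear system has
integer coefficients of size at most $e^{C(N+1)}$. So $F$ has a basis in
$\sum\ZZ b_i$ with operator norms at most $e^{C(N+1)}$. Its members are
endomorphisms of $P$, and the claim follows.

\smallskip
Now Lemma~\ref{lem:kappa} and Proposition~\ref{prop:cm} give
\[
\adeg U_P=\frac12\sum_{H_\tau\subseteq U_P}\kappa_\tau(P)+O(\log|\Delta|)
=O(\log|\Delta|),
\]
and the claim completes the proof.
\QED

\section{Height inequalities}
We can now prove the results stated in the introduction.

\begin{Theorem}\label{thm:A}
For every $g$ and $\epsilon>0$, there is a constant
$C=C(\overline B,g,\epsilon)$ with the following property. If $L/K$ is
finite and $A$ is a $g$-dimensional abelian variety over $L$ with $U_A=0$,
then
\[
\hm(A)\leq(m(A)+\epsilon)\bigl(N(A/L)+\wild(L)\bigr)+C,
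\]
where $m(A)\leq g(g+1)/2$. If some linear combination of the
Kodaira--Spencer maps of $A$ is bijective, $m(A)$ can be replaced by $g/2$.
\end{Theorem}

\Proof
Apply Proposition~\ref{prop:moving} to $P=(A\times A^\vee)^4$. We have
$U_P=0$, $N(P/L)=N(A/L)$, $m(P)=8m(A)$ and $\adeg\EE_P=8\hm(A)+O(1)$. The
hypothesis on the Kodaira--Spencer maps passes from $A$ to $P$. It remains
to move the term $\epsilon\hm(P)$ to the left side.
\QED

\begin{Theorem}\label{thm:B}
For every $g$ and $n$, there is a constant $C=C(\overline B,g,n)$ such that
\[
\hm(A)\leq C\bigl(N(A/L)+1\bigr)
\]
whenever $[L:K]\leq n$ and $A$ is a geometrically simple rigid abelian
variety of dimension $g$ over $L$.
\end{Theorem}

\Proof
The variety $P=(A\times A^\vee)^4$ is rigid, and
\[
8\hm(A)=\adeg U_P+\adeg(\EE_P/U_P)+O(1).
\]
Apply Propositions~\ref{prop:flat} and \ref{prop:moving}. The term
$\wild(L)$ is bounded by Lemma~\ref{lem:ext}.
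\QED

Fix ample heights $h(Z)$ and $h(Z,z)$ on the coarse moduli spaces
$\overline M_g$ and $\overline M_{g,1}$.

\begin{Theorem}\label{thm:C}
For every $g\geq2$, there is a constant $C=C(\overline B,g)$ with the
following property. Let $L/K$ be finite. Let $Z$ be a smooth projective
curve of genus $g$ over $L$ such that $Z_{\Kbar}$ does not descend to
$\Qbar$. Then $h(Z)$, $\hm(\operatorname{Jac}Z)$ and all $h(Z,z)$ with
$z\in Z(L)$ are at most
\[
C\bigl(N(Z/L)+\wild(L)+1\bigr).
\]
\end{Theorem}

\Proof
Let $X^0$ be the moduli space of curves with level $12$ structure. Choose a
smooth compactification $X$, with simple normal crossing boundary $D$, over
which the universal curve extends to a stable curve $f$. Put
$\GG=f_*\omega_f^{\otimes2}$ and $\lambda=\det f_*\omega_f$. The
Kodaira--Spencer map $\GG\to\Omega^1_X(\log D)$ is an isomorphism over
$X^0$. By Torelli's theorem, $h_X\leq Ch_\lambda+C$ on $X^0$.

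We use the positivity theorem of Esnault and Viehweg \cite{EV} (see also
\cite[\S2]{VZ}). It gives a rational number $c>0$, depending only on $g$,
with the following property. For a generically smooth stable family over a
projective curve, every quotient line bundle of $f_*\omega_f^{\otimes2}$ has
degree at least $c\deg f_*\omega_f$. So Lemma~\ref{lem:pos} applies with
$M=c\lambda$.

By Lemma~\ref{lem:ext}, we may assume that $Z$ gives a point $x\in X^0(L)$.
Since $x\notin X^0(\Qbar)$, some $x_*\partial_i$ is non-zero. It defines a
linear form $\xi\neq0$ on $x^*\GG$. With $\nu=N(Z/L)+\wild(L)$,
Lemma~\ref{lem:pos} and Proposition~\ref{prop:jet}(1) give
\[
c\,h_\lambda(x)-\epsilon h_X(x)-C\leq\int\log\Vert\xi\Vert_w
\leq\nu+C\log(2+h_X(x)+\nu).
\]
For small $\epsilon$ we obtain $h_X(x)\leq C(\nu+1)$. This bounds $h(Z)$ and
$\hm(\operatorname{Jac}Z)$.

The Kodaira--Parshin construction provides a variety $T$, finite \'etale
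over the stack $\mathcal M_{g,1}$, with a quasi-finite map to some
$\mathcal M_{g'}$. The pair $(Z,z)$ lifts to $T$ over an extension $L'/L$ of
bounded degree. At a horizontal place where $Z$ has good reduction, this
extension is unramified and the lift is integral. The resulting curve $Z'$
of genus $g'$ therefore satisfies $N(Z'/L')+\wild(L')\leq\nu+C$. By
quasi-finiteness, $Z'$ does not descend to $\Qbar$, and
$h(Z,z)\leq Ch(Z')+C$. We conclude by applying the first part to $Z'$.
\QED

For a fixed non-isotrivial curve $Z$ over $K$, the function $h(Z,\cdot)$ is
an ample height on $Z$. Theorem~\ref{thm:C} then gives
\[
h(Z,z)\leq C\bigl(d(K(z))+N(Z/K)+1\bigr)\qquad\text{for all }z\in Z(\Kbar).
\]

\begin{Remark}\label{rem:end}
(1) We have $U_A=0$ if each simple factor of $A_{\Kbar}$ fails to have
potentially good reduction at some horizontal place. Indeed, the center of
the monodromy algebra always consists of endomorphisms, so this algebra is
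simple when $A_{\Kbar}$ is simple. As in the proof of
Proposition~\ref{prop:flat}, a non-zero flat part then excludes non-trivial
unipotent monodromy.

(2) Rigidity cannot simply be omitted. Constant abelian varieties have
conductor zero and unbounded height. More generally, a non-trivial
deformation of a polarized abelian scheme over a fixed base, as in
\cite{Fal}, has infinitely many members over constant extensions of bounded
degree. Their conductors are bounded, and their heights are unbounded by
\cite[Corollary~4.2]{MoMod}. For such varieties a bound must involve the
vertical places, as it does over number fields.
\end{Remark}

\end{document}
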